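\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Line}{{\mathbb P}^1}

\begin{document}

\title{A short proof of Ritt's theorems for Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritt determined how the different decompositions of a complex polynomial
are related to one another. Zieve and Pakovich extended his two theorems to
Laurent polynomials, and found all identities $g_1\circ h_1=g_2\circ h_2$
whose common value is a Laurent polynomial. We give a short proof of these
results which uses only L\"uroth's theorem, the Galois theory of covers, and
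the Riemann--Hurwitz formula. In particular, we do not assume Ritt's theorems
or the classifications of Bilu--Tichy and Avanzi--Zannier.
\end{abstract}

\maketitle

\section{Introduction}

A complex rational function of degree at least two is \emph{indecomposable}
if it is not a composite of two rational functions of degree at least two.
A \emph{complete decomposition} writes a function as a composite of
indecomposable ones. In 1922, Ritt \cite{Ritt} proved that any two complete
decompositions of a polynomial are connected by steps which change just two
neighboring factors, and he listed the possible steps. Both statements fail
for general rational functions. Zieve \cite{Z} and Pakovich \cite{P} showed
that they survive, with a longer list, in the ring $\cL=\C[x,1/x]$ of Laurent
polynomials. This paper gives a simpler proof of their results.

Put $S_n=x^n+1/x^n$, and let $D_n$ be the Dickson polynomial, so that
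$D_n\circ S_1=S_n$. The analogue of Ritt's first theorem
\cite[Thm.~1.1]{Z} is:

\begin{thm}\label{first}
Any two complete decompositions of a Laurent polynomial are joined by a finite
sequence of steps, each of which replaces two neighboring factors by two
indecomposables with the same composite. The two decompositions have the same
length and, up to order, the same sequence of degrees.
\end{thm}

The analogue of Ritt's second theorem \cite[Thm.~1.2]{Z} describes the steps:

\begin{thm}\label{second}
Let $g_1,h_1,g_2,h_2\in\C(x)$ be indecomposable, with
$g_1\circ h_1=g_2\circ h_2\in\cL$. Up to interchanging the subscripts,
\[
g_i=\lambda\circ G_i\circ\mu_i,\qquad h_i=\mu_i^{-1}\circ H_i\circ\nu
\qquad(i=1,2),
\]
where $\lambda,\mu_1,\mu_2,\nu\in\C(x)$ have degree one and, for some prime
$n$, we are in one of these cases:
\begin{enumerate}
\item[(\thethm.1)] $G_1=G_2\in\cL$ and $H_1=H_2\in\cL$, where $G_1\in\C[x]$ or
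$H_2=x^n$;
\item[(\thethm.2)] $G_1=H_2=x^n$, $H_1=x^rq(x^n)$, $G_2=x^rq(x)^n$, where
$q\in\C(x)$ and $r$ is a positive integer prime to $n$;
\item[(\thethm.3)] $G_1=H_2=D_m$, $H_1=G_2=D_n$, where $m\ne n$ is prime;
\item[(\thethm.4)] $G_1=D_n$, $H_1=G_2=S_1$, $H_2=x^n$;
\item[(\thethm.5)] $G_1=G_2=D_n$, $H_1=S_1$, $H_2=S_1(\zeta x)$, where
$\zeta^n=1$.
\end{enumerate}
\end{thm}

The main result \cite[Thm.~1.5]{Z} places no restriction on the four functions:

\begin{thm}\label{main}
Let $g_1,h_1,g_2,h_2\in\C(x)$, with
$g_1\circ h_1=g_2\circ h_2\in\cL\setminus\C$. Up to interchanging the
subscripts,
\[
g_i=G\circ G_i\circ\mu_i,\qquad h_i=\mu_i^{-1}\circ H_i\circ H\qquad(i=1,2),
\]
where $G,H\in\cL$, the $\mu_i\in\C(x)$ have degree one, and we are in one of
the cases below. In these, $m$ and $n$ are coprime positive integers and $p$ is
a nonzero polynomial.
\begin{enumerate}
\item[(\thethm.1)] $G_1=H_2=x^n$, $H_1=x^rp(x^n)$, $G_2=x^rp(x)^n$, where
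$r\in\bZ$ is prime to $n$;
\item[(\thethm.2)] $G_1=x^2$, $H_1=(x-\frac1x)p(x+\frac1x)$,
$G_2=(x^2-4)p(x)^2$, $H_2=S_1$;
\item[(\thethm.3)] $G_1=H_2=D_m$, $H_1=G_2=D_n$;
\item[(\thethm.4)] $G_1=(\frac{x^2}{3}-1)^3$,
$H_1=x^2+2x+\frac1x-\frac1{4x^2}$, $G_2=3x^4-4x^3$,
$H_2=\frac13((x+1-\frac1{2x})^3+4)$;
\item[(\thethm.5)] $G_1=D_{dm}$, $H_1=S_n$, $G_2=-D_{dn}$, $H_2=S_m(\zeta x)$,
where $d>1$ is an integer and $\zeta^{dmn}=-1$;
\item[(\thethm.6)] $G_1=D_m$, $H_1=G_2=S_n$, $H_2=x^m$.
\end{enumerate}
Outside cases \emph{(\thethm.1)} and \emph{(\thethm.3)} we can take
$H=\alpha x^s$ with $\alpha\in\C^*$ and $s>0$. We can also take $G\in\C[x]$,
unless each $g_i$ has two poles, and then \emph{(\thethm.1)} holds with $p=1$.
\end{thm}

\begin{remark}
The statement in \cite{Z} asks for $G\in\C[x]$ without exception. The exception
is needed, and it arises in the proof given there. Indeed $G_1$ is always a
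polynomial, so $G\in\C[x]$ forces some $g_i$ to have just one pole, which is
false for $g_1=g_2=S_1$ and $h_1=h_2=x$.
\end{remark}

Zieve derives Theorem~\ref{main} from two classifications of Avanzi and Zannier
\cite{AZ} and one of Bilu and Tichy \cite{BT}, together with a study of the
decompositions of the listed functions. The result of \cite{BT} depends in turn
on Ritt's second theorem, on Fried's reducibility theorem \cite{F}, and on
Bilu's list \cite{B} of quadratic factors of $g_1(X)-g_2(Y)$. Pakovich's proof
is self-contained. It uses an extension of Fried's theorem when
$g_1(X)-g_2(Y)$ is reducible, and a case analysis of the genus formula
otherwise. For Theorem~\ref{first} there are also group-theoretic arguments by
Kuperberg and Zieve \cite{KZ} and by Muzychuk and Pakovich \cite{MP}. These
single out dihedral groups as the source of new behavior, but do not give the
lists.

Our proof saves work in two places. The first concerns reducibility. We attach
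a bipartite graph to a pair of decompositions, and show that it is either
complete or a polygon with repeated vertices. This adapts the argument of
\cite{KZ}, where the graph, the comparison of valencies, and the merging of
vertices with the same neighbors all occur, and where the dihedral conclusion
is reached for indecomposable $g_1,g_2$. Without that hypothesis, the same short
argument replaces the theorems of Fried and Bilu and also yields
Theorem~\ref{first}.

The second saving is in the genus computation. The method is Ritt's (see the
appendix of \cite{ZM} for a streamlined account in the polynomial case), and we
group the terms by critical points of $g_1$, as Pakovich does. The terms all
have the same sign unless some $g_2-c$ is a perfect power. We avoid analyzing
the terms of the wrong sign by interchanging $g_1$ and $g_2$. This fails only
if both are perfect powers up to additive constants, and that case is settled
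by a symmetric pair of inequalities and a Pell equation. Ritt's second theorem
and the complex case of the Bilu--Tichy classification, including the sporadic
example (\ref{main}.4), then come out of one count.

The paper is arranged as follows. Section~\ref{prelim} fixes terminology, and
Section~\ref{special} treats $S_n$ and $D_n$. The graph is studied in
Section~\ref{graph}. Sections~\ref{poly} and~\ref{mixed} classify pairs of
decompositions with no common factor on either side, and Section~\ref{proofs}
deduces the three theorems.

\section{Preliminary reductions}\label{prelim}

All functions in a decomposition are nonconstant, and \emph{linear} means a
polynomial of degree one. Poles are taken in $\Line$ and counted without
multiplicity. We write $e_h(z)$ for the multiplicity of $h$ at $z\in\Line$, so
the Riemann--Hurwitz formula reads $\sum_z(e_h(z)-1)=2\deg h-2$. By L\"uroth's
theorem, the fields between $\C(f)$ and $\C(x)$ are the fields $\C(h)$ with
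$f=g\circ h$, and $\C(h)$ determines $h$ up to composition on the left with a
function of degree one.

We begin with an observation from \cite{P,Z}, using the names given in \cite{Z}.

\begin{lemma}\label{types}
If $f=g\circ h$, then $g$ has no more poles than $f$. If $f\in\cL$, then after
replacing $(g,h)$ by $(g\circ\mu,\mu^{-1}\circ h)$ with $\deg\mu=1$, either
$g\in\C[x]$ and $h\in\cL$ \emph{(Type 1)}, or $g\in\cL$ has two poles and
$h=x^n$ with $n>0$ \emph{(Type 2)}.
\end{lemma}

\begin{proof}
The poles of $f$ are the preimages of those of $g$ under the surjection $h$.
Let $f\in\cL$. If $g$ has one pole, move it to $\infty$. If it has two, their
preimages are $\{0\}$ and $\{\infty\}$. Moving them to $0$ and $\infty$
respectively makes $h$ a monomial, which we rescale.
\end{proof}

A \emph{square} is a quadruple $(g_1,h_1,g_2,h_2)$ of rational functions such
that $f:=g_1\circ h_1=g_2\circ h_2$ has at most two poles. It is \emph{reduced}
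if
\[
\C(h_1,h_2)=\C(x)\qquad\text{and}\qquad\C(h_1)\cap\C(h_2)=\C(f).
\]
In a reduced square,
\begin{equation}\label{degree}
\deg h_2=[\C(h_1,h_2):\C(h_2)]\le[\C(h_1):\C(f)]=\deg g_1 .
\end{equation}
We call a reduced square \emph{full} if equality holds, that is, if
$\deg f=\deg h_1\deg h_2$.

Two squares are \emph{equivalent} if, up to interchanging subscripts, one is
obtained from the other by replacing $(g_i,h_i)$ with
$(\lambda\circ g_i\circ\mu_i,\ \mu_i^{-1}\circ h_i\circ\nu)$, where $\lambda$ is
linear and $\mu_1,\mu_2,\nu$ have degree one. This preserves reducedness and
fullness, and allows us to assume $f\in\cL$. A square is \emph{standard} if it
is equivalent to one of the quadruples $(G_1,H_1,G_2,H_2)$ in
Theorem~\ref{main}. Our task is to prove that reduced squares are standard.

Each listed quadruple satisfies $G_1\circ H_1=G_2\circ H_2$. Only
(\ref{main}.4) needs comment (cf.\ \cite[\S3]{Z}). With $t=x+1-\frac1{2x}$ we
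have $H_1=(x+\frac1{2x})(t+1)$, so $H_1^2=t^4+4t+3$, and both composites equal
$t^3(t^3+4)^3/27$.

Next let $f=g_1\circ h_1=g_2\circ h_2$ with $\C(h_1,h_2)=\C(x)$. Let $\Gamma$ be
the Galois group of the normal closure of $\C(x)/\C(f)$. It acts transitively
on the sets $E$, $V_1$, $V_2$ of conjugates of $x$, $h_1$, $h_2$, which have
sizes $\deg f$, $\deg g_1$, $\deg g_2$. The map $z\mapsto(h_1(z),h_2(z))$ embeds
$E$ equivariantly in $V_1\times V_2$. A reduced square is full exactly when
$E=V_1\times V_2$.

For $c\in\Line$, let $\sigma_c\in\Gamma$ be the monodromy around $c$, that is, a
generator of an inertia group over $c$. Recall that the cycles of $\sigma_c$ on
$E$ and on $V_i$ correspond to the points of $f^{-1}(c)$ and of $g_i^{-1}(c)$.
The length of a cycle is the multiplicity of the point, and the projection
$E\to V_i$ induces $h_i$. By the Chinese remainder theorem:
\begin{quote}
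$(*)$ The orbits of $(i,j)\mapsto(i+1,j+1)$ on $\bZ/a\times\bZ/b$ are the fibers
of $j-i \bmod\gcd(a,b)$. Each has length $\lcm(a,b)$.
\end{quote}
Applying this to $\sigma_c$ gives the following form of Abhyankar's lemma.

\begin{lemma}\label{abh}
Let $f=g_1\circ h_1=g_2\circ h_2$ with $\C(h_1,h_2)=\C(x)$. Suppose
$g_1(\alpha)=g_2(\beta)$, and put $a=e_{g_1}(\alpha)$ and $b=e_{g_2}(\beta)$.
Every $z\in\Line$ with $h_1(z)=\alpha$ and $h_2(z)=\beta$ has
$e_f(z)=\lcm(a,b)$. In a full square there are exactly $\gcd(a,b)$ such
points.\qed
\end{lemma}

\section{Decompositions of dihedral Laurent polynomials}\label{special}

Call $f$ \emph{dihedral} if $f=\lambda\circ S_N\circ\nu$ with $N>0$, $\lambda$
linear and $\deg\nu=1$. For example, $ax^N+b+cx^{-N}$ is dihedral when $ac\ne0$.
We recognize $S_N$ and $D_N$ by the classical Pell equation.

\begin{lemma}\label{pell}
\emph{(a)} If $f\in\cL\setminus\C$ and $f^2-4=R^2$ with $R\in\cL$, then
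$f=\gamma x^N+1/(\gamma x^N)$ for some $\gamma\in\C^*$ and $N>0$.

\emph{(b)} If every finite critical point of a nonconstant polynomial $f$ has
multiplicity $2$ and value $\pm2$, then $f=\pm D_N\circ\nu$ with $\nu$ linear.
\end{lemma}

\begin{proof}
(a) The elements $(f\pm R)/2$ of $\cL$ have product $1$ and sum $f$, and the
units of $\cL$ are monomials.

(b) The roots of $f'$ are simple, and they are precisely the multiple roots of
$f^2-4$, all of which are double. So $(f^2-4)/f'^2$ is a squarefree quadratic
polynomial. After a linear substitution its roots are $\pm2$. Since
$S_1^2-4=(x-1/x)^2$, part (a) applies to $f\circ S_1$. Invariance under
$x\mapsto1/x$ gives $\gamma=\pm1$.
\end{proof}

\begin{lemma}\label{dihedral}
A reduced square is standard if $f=D_N$, or if $f$ is dihedral and each $g_i$
has only one pole.
\end{lemma}

\begin{proof}
The extension $\C(x)/\C(S_N)$ is Galois, with group
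$\{x\mapsto\omega x^{\pm1}:\omega^N=1\}$. A subgroup consists of $n$ rotations,
where $n\mid N$, and possibly $n$ reflections. Hence, as in \cite[\S3]{Z}, the
intermediate fields are $\C(x^n)$ and $\C(S_n(\zeta x))$ with $n\mid N$ and
$\zeta^{2N}=1$. Those contained in $\C(S_1)$ are the fields $\C(S_n)$.

If $f=D_N$, then applying this to $\C(h_i\circ S_1)$ lets us take $h_1=D_n$ and
$h_2=D_m$ with $m,n\mid N$. Reducedness forces $\gcd(m,n)=1$ and $N=mn$, which is
(\ref{main}.3).

Now let $f=S_N$. As $g_i$ has one pole, $\C(h_i)$ is not of the form $\C(x^n)$.
After rescaling $x$ and perhaps negating $f$, we may take $h_1=S_n$ and
$h_2=S_m(\zeta x)$ with $\zeta^N=\pm1$. Reducedness gives $\gcd(m,n)=1$, so
$N=dmn$, $g_1=D_{dm}$ and $g_2=\zeta^ND_{dn}$. Here $d>1$ by \eqref{degree}. To
obtain (\ref{main}.5) it remains to arrange $\zeta^N=-1$.

Suppose $N/m$ and $N/n$ are even. If $\zeta^N=1$, then
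$S_{N/2}(x)=\pm S_{N/2}(\zeta x)$ lies in both fields $\C(h_i)$, contrary to
reducedness. So $\zeta^N=-1$. Otherwise, by symmetry, we may suppose $N/m$ is
odd. Then multiplying $\zeta$ by $e^{\pi i/m}$ negates both $h_2$ and $\zeta^N$,
so we can choose the sign of $\zeta^N$.
\end{proof}

\section{The graph of a pair of decompositions}\label{graph}

In this section we show that only dihedral functions admit reduced squares
which are not full.

\begin{prop}\label{dichotomy}
In a reduced square, some $g_i$ has only one pole. If the square is not full,
then each $g_i$ has only one pole and $f$ is dihedral.
\end{prop}

\begin{proof}
View $E\subseteq V_1\times V_2$ as the edge set of a bipartite graph, with black
vertices $V_1$ and white vertices $V_2$. The stabilizers of $h_1$ and $h_2$
preserve the component containing the edge $x$. They generate $\Gamma$, because
$\C(h_1)\cap\C(h_2)=\C(f)$. Hence the graph is connected.

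The element $\sigma=\sigma_\infty$ has at most two cycles on $E$, and each of
them projects onto one black cycle and one white cycle. If there were two cycles
of each color, the graph would be disconnected. So we may assume that $g_1$ has
one pole. Identify $V_1$ with $\bZ/m$, and each white cycle with some $\bZ/n$, so
that $\sigma$ adds $1$ and the vertex $0$ of each white cycle is joined to the
black vertex $0$.

Suppose first that each white cycle is the image of just one cycle of edges. By
$(*)$, a vertex $j\in\bZ/n$ is joined to exactly those $i\in\bZ/m$ with
$i\equiv j$ modulo $d=\gcd(m,n)$. Its valency is $m/d$. Since $\Gamma$ is
transitive on $V_2$, the number $d$ is the same for all white cycles. Labels
modulo $d$ are constant along edges, so $d=1$ by connectedness, and the square
is full.

In the remaining case there is one white cycle $\bZ/n$, so $g_2$ has one pole,
and there are two cycles of edges. With $d=\gcd(m,n)$, $(*)$ gives
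\[
E=\{(i,j): j-i\equiv0\text{ or }e\pmod d\}
\]
for some $e\not\equiv0\pmod d$. Connectedness gives $\gcd(e,d)=1$. If $d=2$ the
square is full, so let $d\ge3$. Merge vertices which have the same color and the
same label modulo $d$, and merge parallel edges. The result is a $2d$-gon. As
$2d>4$, two vertices have been merged exactly when they had the same neighbors.
Thus $\Gamma$ acts on the polygon, preserving colors and transitively on sides,
and $\sigma$ has two cycles of length $d$ on the sides.

An element fixing a side fixes both of its ends, and hence the whole polygon. So
the stabilizer of the side containing $x$ is normal in $\Gamma$. Its fixed field
is $\C(h)$, where $f=g\circ h$ and $g$ is a Galois cover with two poles of order
$d$. Taking $f\in\cL$, Lemma~\ref{types} lets us assume that $g\in\cL$ and that
$h$ is a power of $x$. The $d$ deck transformations of $g$ which fix $\infty$
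also fix $0$, so they are the maps $x\mapsto\omega x$ with $\omega^d=1$.
Therefore $g=ax^d+b+cx^{-d}$ with $ac\neq0$, and $f$ is dihedral.
\end{proof}

\section{Pairs of Type 1 decompositions}\label{poly}

This section contains the genus computation. It proves:

\begin{thm}\label{type11}
A reduced square with $g_1,g_2\in\C[x]$ is standard.
\end{thm}

By Proposition~\ref{dichotomy} and Lemma~\ref{dihedral} we may assume that the
square is full. Take $f\in\cL$, so that $h_1,h_2\in\cL$. Write $A=g_1$ and
$B=g_2$, and put $m=\deg A=\deg h_2$, $n=\deg B=\deg h_1$ and $d=\gcd(m,n)$. By
Lemma~\ref{abh}, $f$ has $d$ poles, so $d\le2$. In this section critical points
and critical values are finite.

To obtain (\ref{main}.1), (\ref{main}.2) or (\ref{main}.4), it suffices to bring
$(A,B)$ to the listed form $(G_1,G_2)$. Indeed, fullness says that $A(X)-B(h_2)$
is irreducible over $\C(h_2)$. Since $A(H_1)=B(H_2)$, there is then a
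$\C$-embedding $\C(h_1,h_2)\to\C(x)$ with $h_i\mapsto H_i$. If $\nu$ is the image
of $x$, then $H_i=h_i\circ\nu$, and $\deg\nu=1$ because
$\deg H_2=\deg G_1=\deg h_2$. In particular we have (\ref{main}.1) if $A$ or $B$
is linear, so assume $m,n>1$.

We note that
\begin{equation}\label{nopower}
\text{$A-c$ and $B-c$ are never both $k$th powers}\qquad(c\in\C,\ k>1).
\end{equation}
Otherwise a $k$th root of $f-c$ would lie in $\C(h_1)\cap\C(h_2)=\C(f)$.

For $\alpha\in\C$, with $a=e_A(\alpha)$, define
\[
w(\alpha)=\sum_{\beta:\,B(\beta)=A(\alpha)}\bigl(a-\gcd(a,e_B(\beta))\bigr).
\]
If $b=e_B(\beta)$, Lemma~\ref{abh} gives $\gcd(a,b)$ points over
$(\alpha,\beta)$, and $h_2$ has multiplicity $a/\gcd(a,b)$ at each. The $d$ poles
of $h_2$ contribute $m-d$ to its Riemann--Hurwitz formula. Hence
\begin{equation}\label{RH}
\sum_{\alpha\in\C}w(\alpha)=m-2+d\le m .
\end{equation}

Let $\alpha$ be a critical point of $A$, of multiplicity $a$. Call it
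\emph{ordinary} if $B-A(\alpha)=(x-\beta)^rp(x)^a$ with $r>0$ prime to $a$. Call
it \emph{exceptional} if $a=2$ and $B-A(\alpha)=(x-\beta)(x-\beta')p(x)^2$ with
$\beta\ne\beta'$. In both definitions $p$ is a polynomial. The next lemma is a
version of the termwise estimates in \cite{P}.

\begin{lemma}\label{count}
Suppose that, for each critical point $\alpha$ of $A$, no prime divides both
$e_A(\alpha)$ and the multiplicity of every root of $B-A(\alpha)$. Then $d-1$
critical points of $A$ are exceptional, and the rest are ordinary.
\end{lemma}

\begin{proof}
Let $a=e_A(\alpha)>1$. Some term of $w(\alpha)$ is nonzero, and every nonzero
term is at least $a/2$. If there is just one such term, the hypothesis shows
that $\alpha$ is ordinary and $w(\alpha)=a-1$. Otherwise $w(\alpha)\ge a$.
Equality requires exactly two nonzero terms, both equal to $a/2$. In that event
$a/2$ divides every multiplicity, so $a=2$ and $\alpha$ is exceptional. Finally,
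$\sum_\alpha(e_A(\alpha)-1)=m-1$, so \eqref{RH} says that the nonnegative
integers $w(\alpha)-(e_A(\alpha)-1)$ have sum $d-1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type11}]
We will repeatedly use the following fact: if $A'$ has $s$ roots outside
$A^{-1}(c)$, counted with multiplicity, then $A-c$ has $s+1$ distinct roots.

\smallskip
\emph{Case 1: one of the polynomials, say $A$, has only one critical value.}
Then we may take $A=x^m$. By \eqref{nopower}, Lemma~\ref{count} applies. After a
linear substitution, either $B=x^rp(x)^m$ with $\gcd(r,m)=1$, or $m=2$ and
$B=(x^2-4)p(x)^2$. These are (\ref{main}.1) and (\ref{main}.2).

From now on, $A$ and $B$ each have at least two critical values.

\smallskip
\emph{Case 2: for one of the polynomials, say $B$, no $B-c$ is a $k$th power
with $k>1$.} Again Lemma~\ref{count} applies. The numbers
$\rho(c)=n-\#B^{-1}(c)$, for $c\in\C$, have sum $n-1$. For a critical point
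$\alpha$ of $A$ with multiplicity $a$ and value $c$, the definitions give
\begin{alignat*}{2}
\rho(c)&\ge(1-1/a)(n-1)\ \text{ and }\ \gcd(a,n)=1
 &\quad&\text{if $\alpha$ is ordinary,}\\
\rho(c)&\ge n/2-1&&\text{if $\alpha$ is exceptional.}
\end{alignat*}

Let $d=1$. Every critical value of $A$ has $\rho\ge(n-1)/2$. So there are exactly
two, which we take to be $\pm2$, and the inequalities are equalities. Thus $B$
has no other critical values, and every critical point of $A$ or $B$ has
multiplicity $2$. As $f$ has one pole, we may take it to be a polynomial. By
Lemma~\ref{abh} it satisfies the hypothesis of Lemma~\ref{pell}(b), and
Lemma~\ref{dihedral} finishes the argument.

Let $d=2$. Then $n$ is even, and $n\ge4$ because $B$ has two critical values. An
ordinary point has $a\ge3$, so its value has $\rho\ge\frac23(n-1)$. Hence all
ordinary points have the same value, and the unique exceptional point has a
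different one. Take these values to be $0$ and $-1$. Now
\[
\tfrac23(n-1)+\tfrac n2-1\le\rho(0)+\rho(-1)\le n-1
\]
forces $n=4$, with equality throughout. So every ordinary point has $a=3$, and
$B$ has a triple root and one other critical point, with value $-1$. Placing
these at $0$ and $1$ gives $B=3x^4-4x^3$. Next, $A'$ has just one root outside
$A^{-1}(0)$, so $A$ has two distinct roots. Their multiplicities are $3,1$ or
$3,3$, and the former would give $d=4$. Place the two triple roots at
$\pm\sqrt3$. The exceptional point is then $0$, and $A(0)=-1$ gives
$A=(x^2/3-1)^3$. This is (\ref{main}.4).

\smallskip
\emph{Case 3: $A-c$ is a $k$th power and $B-c'$ is an $\ell$th power, with $k$
and $\ell$ prime.} Suppose first that $c\ne c'$, say $c=2$ and $c'=-2$. The fibers
of $f$ over $2$, $-2$, $\infty$ have at most $mn/k$, $mn/\ell$, $2$ points. By
Riemann--Hurwitz they have at least $mn+2$ points in all, so $k=\ell=2$. Then
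$f^2-4$ is the square of an element of $\cL$, and Lemmas~\ref{pell}(a)
and~\ref{dihedral} apply.

It remains to rule out $c=c'$, say $c=c'=0$. Put $M=m/k$ and $N=n/\ell$. Let $s$
count the roots of $A'$ outside $A^{-1}(0)$, with multiplicity, and let $t$ do
the same for $B$. Then $1\le s<M$ and $1\le t<N$.

By \eqref{nopower}, some root of $B$ has multiplicity prime to $k$. A root
$\alpha$ of $A$ has multiplicity $a$ divisible by $k$, and therefore
$w(\alpha)\ge a-a/k$. So the roots of $A$ contribute at least $m-M$ to
\eqref{RH}. Each fiber of $B$ over $\C^*$ has at least $n-2t$ simple points, so
the remaining $\alpha$ contribute at least $s(n-2t)$. Together with the symmetric
statement, this gives
\[
s(n-2t)\le M,\qquad t(m-2s)\le N .
\]
Since $m-2s\ge2$, the second inequality gives $2t\le N$. The first then gives
$M\ge n-2t\ge(\ell-1)N$. By symmetry $N\ge(k-1)M$. Hence $k=\ell=2$, contradicting
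\eqref{nopower}.
\end{proof}

\section{Pairs of decompositions of different types}\label{mixed}

In the remaining case we compare $h_1(x)$ with $h_1(\omega x)$, as in \cite{Z}.
In place of the results of \cite{AZ} we use a remark about simple poles, which
is due to Pakovich \cite{P} and is immediate from Lemma~\ref{abh}.

\begin{thm}\label{type12}
A reduced square with $g_1\in\C[x]$, $h_1\in\cL$ and $h_2=x^n$, where $n>0$, is
standard.
\end{thm}

\begin{proof}
Let $\omega$ be a primitive $n$th root of unity, and let $y$ generate the field
$\C(h_1(x),h_1(\omega x))$. Write $h_1(x)=u(y)$ and $h_1(\omega x)=v(y)$, so that
$\C(u,v)=\C(x)$. From $f(\omega x)=f(x)$ we get $g_1\circ u=g_1\circ v$. By
Lemma~\ref{abh}, every pole of this function has order $\deg g_1$, so $u$ has
only simple poles. Choose $y$ so that the decomposition $h_1=u\circ y$ is of
Type~1 or Type~2.

In Type 1, $u$ is linear, and hence so is $v$. Thus
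$h_1(\omega x)=\gamma h_1(x)+\delta$ for constants $\gamma,\delta$, so the nonzero
exponents in $h_1$ are congruent modulo $n$. After removing the constant term,
$h_1=x^rp(x^n)$ with $p\in\C[x]$. In Type 2, $u=ax+b+c/x$ with $ac\ne0$, and
$y=x^r$. Passing to an equivalent square, we get $h_1=S_r$ and still $h_2=x^n$.

In both cases $\gcd(r,n)=1$, since $\C(h_1,h_2)=\C(x)$. So $(h_1,h_2)$ is a pair
$(H_1,H_2)$ from (\ref{main}.1) or (\ref{main}.6). The corresponding composite
$G_1\circ H_1=G_2\circ H_2$ lies in $\C(h_1)\cap\C(h_2)$, so it equals
$\lambda\circ f$ for some $\lambda\in\C(x)$. Its degree is $n\deg h_1$, which is at
most $\deg f$ by \eqref{degree}. Hence $\deg\lambda=1$ and
$G_i=\lambda\circ g_i$. Finally $\lambda$ is linear, as $G_1$ and $g_1$ are
polynomials.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{first}}
This needs nothing from Sections~\ref{poly} and~\ref{mixed}. A \emph{move}
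replaces two neighboring factors by two indecomposables with the same composite
and the same unordered pair of degrees. We show, by induction on the degree,
that moves connect all complete decompositions of any $f$ with at most two
poles. We may assume that $f$ is decomposable.

If $f=g\circ h$ with $h$ indecomposable, then $g$ has at most two poles, so all
complete decompositions of $f$ ending in $h$ are connected. Write $h_1\sim h_2$ if
those ending in $h_1$ are connected to those ending in $h_2$. We must show that
this always holds. If $\C(h_1)=\C(h_2)$, it suffices to insert a function of
degree one and its inverse. Otherwise $\C(h_1,h_2)=\C(x)$. Choose a generator
$F=G_1\circ h_1=G_2\circ h_2$ of $\C(h_1)\cap\C(h_2)$ such that $f=G\circ F$ with
$G(\infty)=\infty$. Poles of $F$ are poles of $f$, so $(G_1,h_1,G_2,h_2)$ is a
reduced square.

Suppose that it is full. As noted in \cite{P}, the $G_i$ are then
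indecomposable. Indeed, for a field $K$ between $\C(F)$ and $\C(h_1)$ we have
\[
[\C(x):K(h_2)]\le[\C(h_1):K],\qquad[K(h_2):\C(h_2)]\le[K:\C(F)].
\]
By fullness both are equalities. Since $h_2$ is indecomposable, $K$ is $\C(F)$ or
$\C(h_1)$. The same argument applies to $G_2$. So passing from $G_1\circ h_1$ to
$G_2\circ h_2$ is a move, and $h_1\sim h_2$. (If $\deg G=1$, absorb $G$ into the
$G_i$.)

Suppose that the square is not full. By Proposition~\ref{dichotomy},
$F=\lambda\circ S_N\circ\nu$, and $N>1$ since $\deg F\ge4$. Put
$h_3=x^\ell\circ\nu$ for a prime $\ell\mid N$. Let $\Gamma_i$ be the subgroup fixing
$h_i$ in the Galois group of $\C(x)/\C(F)$. Then $\Gamma_3$ is normal of order
$\ell$. For $i=1,2$, either $\Gamma_i=\Gamma_3$, or $\Gamma_i\Gamma_3$ is a group of
order $\deg h_i\deg h_3$. In the latter case the reduced square formed from $h_i$
and $h_3$ is full. By the cases already treated, $h_1\sim h_3\sim h_2$.\qed

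\subsection{Proof of Theorem~\ref{main}}
Put $f=g_1\circ h_1$. If each $g_i$ has two poles, then by Lemma~\ref{types} we may
take $h_1=x^{rs}$ and $h_2=x^{ns}$ with $r,n,s>0$ and $\gcd(r,n)=1$. Every exponent
in $f$ is divisible by $rns$, so $f=G(x^{rns})$ with $G\in\cL$. This is
(\ref{main}.1) with $p=1$ and $H=x^s$.

Now suppose that some $g_i$ has only one pole. Let $H$ generate $\C(h_1,h_2)$, write
$h_i=H_i\circ H$, and let $F=G_1\circ H_1=G_2\circ H_2$ generate
$\C(H_1)\cap\C(H_2)$. Then $f=G\circ F\circ H$ and $g_i=G\circ G_i$ for some $G$. This
$G$ has only one pole, so we can choose $F$ to make $G$ a polynomial. Then
$F\circ H\in\cL$, so $F$ has at most two poles, and $(G_1,H_1,G_2,H_2)$ is a reduced
square. By Proposition~\ref{dichotomy} and Lemma~\ref{types}, it is equivalent to a
square as in Theorem~\ref{type11} or Theorem~\ref{type12}, and so is standard.
Absorbing $\lambda$ into $G$ and $\nu$ into $H$, we obtain the required formulas with
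$G\in\C[x]$.

It remains to normalize $H$. Put $\kappa=-1/2$ in (\ref{main}.4), and $\kappa=1$
otherwise. The substitution $x\mapsto\kappa/x$ acts on $(H_1,H_2)$ as follows. In
(\ref{main}.2) and (\ref{main}.4) it negates $H_1$ and fixes $H_2$, and $G_1$ is even.
In (\ref{main}.1) and (\ref{main}.6) it inverts $H_2$ and preserves the form of
$H_1$. In (\ref{main}.5) it replaces $\zeta$ by $1/\zeta$. So in these five cases we
may replace $H$ by $\kappa/H$, after adjusting the $\mu_i$ and the parameters.

In (\ref{main}.1) and (\ref{main}.3) we may therefore assume $F(\infty)=\infty$, and
then $F\circ H\in\cL$ gives $H\in\cL$. In the other cases $F$ has poles at $0$ and
$\infty$, so $H$ has no zeros or poles in $\C^*$. Thus $H=\alpha x^s$, and we can make
$s>0$.\qed

\subsection{Proof of Theorem~\ref{second}}
If $\C(h_1)=\C(h_2)$, then Lemma~\ref{types} gives (\ref{second}.1). Otherwise apply
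Theorem~\ref{main}. If $\deg H>1$ then both $H_i$ have degree one, and if $\deg G>1$
then both $G_i$ do. Either would give $\C(h_1)=\C(h_2)$. So $G$ and $H$ have degree
one, and the $G_i$ and $H_i$ are indecomposable.

This excludes (\ref{main}.4). Cases (\ref{main}.3) and (\ref{main}.6) become
(\ref{second}.3) and (\ref{second}.4). Case (\ref{main}.1) becomes (\ref{second}.2) on
putting $q=p/x^j$ and replacing $r$ by $r+jn$, with $j$ large. In (\ref{main}.2) we use
the substitutions of \cite[\S4]{Z}:
\[
\nu=\frac{x+i}{x-i},\qquad\mu=\frac{2x-2}{x+1},\qquad q=\frac{4i\,p(\mu)}{x+1}.
\]
Then $H_1\circ\nu=xq(x^2)$, $H_2\circ\nu=\mu\circ x^2$ and $G_2\circ\mu=xq(x)^2$, which is
(\ref{second}.2).

Finally, in (\ref{main}.5) we have $m=n=1$ and $d$ is prime. If $d$ is odd, then
$G_2=D_d\circ(-x)$ and $-H_2=S_1(-\zeta x)$ with $(-\zeta)^d=1$, which is
(\ref{second}.5). If $d=2$, then $2-G_2=x^2$, $H_2=\zeta(x-1/x)$ and
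$2-G_1=\zeta^2(x^2-4)$. After interchanging subscripts this is (\ref{main}.2) with
$p=\zeta$, which was treated above.\qed

\end{document}
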